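\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\E}{\mathbb E}
\newcommand{\eqdef}{\triangleq}
\newcommand{\bb}{\mathbf b}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}

\title[Generalized covering radii of BCH codes]{Exact Generalized Covering Radii of
Binary Primitive BCH Codes at All Large Orders}
\author{Claude}
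\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the generalized covering radii of long binary primitive BCH codes
at all large orders. For the \(e\)-error-correcting code of length \(2^m-1\),
the radius of order \(t\) was known to lie between \(et\) and \((t+1)e-1\) when
\(m\) is large in terms of \(e\) and \(t\). Let \(e\geq3\). We prove that the
radius is at most \(et+1\) once \(t\) is large in terms of \(e\), with no
condition on \(m\). We also prove that it is at least \(et+1\) at every order
once \(m\) is large. Thus the stable value is exactly \(et+1\) for all but
finitely many orders. In addition, we remove the field-size condition from the
earlier upper bound beyond an explicit order of size \(O(e\log e)\). The upper
bounds choose a basis of the syndrome space only after the shared columns have
been fixed. The lower bound finds a separate branch divisor for each minimal
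support pattern.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

For a binary linear code \(C\), let \(R_t(C)\) be the least \(r\) such that any
\(t\) syndromes lie in the span of some \(r\) parity-check columns. This
\emph{generalized covering radius} is due to Elimelech, Firer, and
Schwartz~\cite{EFS}. We study it for the binary primitive narrow-sense BCH code
\(C_{e,m}\) of length \(2^m-1\) and designed distance \(2e+1\). Put \(q=2^m\)
and \(F=\F_q\). The column with \emph{locator} \(x\in F^*\) is
\[
 h(x)\eqdef(x,x^3,\ldots,x^{2e-1})\in F^e .
\]

For fixed \(e,t\) and large \(m\), the best general bounds so far are
\begin{equation}
\label{eq:known}
 \max\Bigl\{et,\ \sum_{j=0}^{t-1}\Bigl\lceil\frac{2e-1}{2^j}\Bigr\rceil\Bigr\}
 \leq R_t(C_{e,m})\leq(t+1)e-1 .
\end{equation}
Xiong and Yip~\cite{XY} proved them for \(e=2\). Belinsky and
Zabokritskiy~\cite{BZ} obtained the lower bounds in general, and the upper bound
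up to a correction term that vanishes for \(e\leq6\). Xiong, Yip, and
Zullo~\cite{XYZ} proved the upper bound for every \(e\) when \(q>2D_e^{4t}\),
where
\[
 D_e\eqdef1\cdot3\cdots(2e-1).
\]
The main theorem of the revised version of~\cite{BZ} lowers the sufficient
extension degree to \(4t\log_2(e!)+O_e(\log t)\). The two sides
of~\eqref{eq:known} agree for \(t\leq2\), but at large order they differ by
\(e-1\). Both~\cite{BZ} and~\cite{XYZ} leave the exact value open.

We show that neither side is the truth at large order.

\begin{theorem}[Upper bound]
\label{thm:upper}
For every \(e\geq3\) there is an integer \(t_0(e)\) such that
\[
 R_t(C_{e,m})\leq et+1
\]
for all \(t\geq t_0(e)\) and all \(m\).
\end{theorem}

\begin{theorem}[Lower bound]
\label{thm:lower}
For every \(e\geq3\) and \(t\geq1\) there is an integer \(m_0(e,t)\) such that
\[
 R_t(C_{e,m})\geq et+1
\]
for all \(m\geq m_0(e,t)\).
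\end{theorem}

\begin{corollary}[Exact value]
If \(e\geq3\), \(t\geq t_0(e)\), and \(m\geq m_0(e,t)\), then
\(R_t(C_{e,m})=et+1\).
\end{corollary}

Some restriction on each parameter is necessary. The lower bound
in~\eqref{eq:known} exceeds \(et+1\) for \(t=3\) and \(e\geq5\), and
\(R_t(C_{e,m})\leq em\leq et\) when \(m\leq t\). Theorem~\ref{thm:lower}
improves~\eqref{eq:known} at every order \(t\geq4\).

Our proof of Theorem~\ref{thm:upper} uses compactness and gives no numerical
value for \(t_0(e)\). For the earlier support count, the same method is explicit.

\begin{theorem}[Common-core bound without a field-size condition]
\label{thm:explicit}
Let \(e\geq3\) and \(t\geq24\log_2D_e\). Then
\[
 R_t(C_{e,m})\leq(t+1)e-1\qquad\text{for all }m .
\]
\end{theorem}

Together with the threshold of~\cite{XYZ} for smaller \(t\), this shows that the
upper bound in~\eqref{eq:known} holds at every order as soon as
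\(m>1+96(\log_2D_e)^2\).

We start from the common-core construction of~\cite{XY,BZ,XYZ}, in which all
targets share \(e-1\) locators and each target receives \(e\) more. The earlier
proofs fix a basis of the syndrome space and look for a core that serves all of
it. We fix the core first and show that the targets it serves span the space.
This involves only four targets at a time, so the order disappears from the
point count. To save \(e-2\) locators, we represent \(e-2\) targets by reusing
locators of other targets. That further coefficient patterns might help was
suggested in~\cite{XYZ}. Each reuse cuts the family of cores by one equation,
and we prove irreducibility by adapting the variance method of Poonen and
Slavov~\cite{PS}. For the lower bound we use the Chebotarev density theorem, as
in the classical study of value sets~\cite{Cohen}. The difficulty is to defeat
all patterns of \(et\) columns simultaneously.

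\paragraph{Our contributions.}
\begin{itemize}
\item We lower the support count from \((t+1)e-1\) to \(et+1\) at large order,
over every field.
\item We raise the counting bound from \(et\) to \(et+1\) at every order, over
large fields.
\item We give an explicit range for the common-core bound in which the field
size does not depend on the order.
\end{itemize}

Section~\ref{sec:prelim} recalls the completion covers of~\cite{BZ}.
Section~\ref{sec:basis} proves Theorem~\ref{thm:explicit},
Section~\ref{sec:upper} proves Theorem~\ref{thm:upper}, and
Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. Two geometric inputs
are deferred to the appendices.

\section{Preliminaries}
\label{sec:prelim}

Throughout, \(e\geq3\) unless stated otherwise, and \(k\) is an algebraically
closed field of characteristic two. ``Irreducible'' means geometrically
irreducible.

\subsection{Supports and point counts}

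For a tuple \(x\) of any length, put \(\sigma(x)\eqdef\sum_ih(x_i)\). Zero and
repeated locators are allowed, since they only shrink a support. Let
\(\pi:\A^e\to\A^{e-1}\) delete the last coordinate. For a binary subspace
\(W\subseteq F^e\), let \(\mu_e(W)\) be the least number of columns whose span
contains \(W\).

The redundancy of \(C_{e,m}\) is at most \(em\), so our upper bounds are trivial
for \(m\leq t\). For \(m>t\) it suffices to bound \(\mu_e(W)\) when
\(\dim W=t\). For the lower bound we use that every vector of \(F^e\) is a
syndrome when \(m\) is large~\cite[Section~2]{BZ}.

We use the Lang--Weil estimate in the form of Cafure and
Matera~\cite[Theorem~7.1]{CM}. If \(Z\) is an irreducible closed affine
\(\F_q\)-variety of dimension \(r>0\) and degree at most \(\delta\), and
\(q>2(r+1)\delta^2\), then
\begin{equation}
\label{eq:LW}
 |\#Z(\F_q)-q^r|\leq\delta^2q^{r-1/2}+5\delta^{13/3}q^{r-1}.
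\end{equation}
We also use that dimension and irreducibility are constructible conditions in
algebraic families. In particular, statements of bounded complexity about them
hold over every \(k\) if they hold over \(\overline\F_2\).

\subsection{Completion covers}

A \emph{completion} of a target \(s\in k^e\) over a core \(z\in\A^{e-1}\) is a
tuple \(x\in\A^e\) with distinct coordinates such that
\[
 s=\sigma(z)+\sigma(x).
\]
Let \(X_s\to\A^{e-1}\) be the variety of all pairs \((z,x)\). Products of the
\(X_s\) are always taken over the core space. A target is \emph{admissible} if
it is not of the form \(h(x)\) with \(x\in k\). The following facts are
\cite[Lemmas~7.2, 7.4, 7.5, 7.10, 8.3 and Proposition~7.3]{BZ}.

\begin{proposition}[Belinsky--Zabokritskiy]
\label{prop:BZ}
\leavevmode
\begin{enumerate}
\item There is an irreducible polynomial \(\Delta(a)\) over \(\F_2\), depending
only on \(\pi(a)\), such that
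\(\Delta(\sigma(x))=\prod_{i<j}(x_i+x_j)\) for \(x\in\A^e\). The map
\(\sigma:\A^e\to\A^e\) is a finite \'etale \(S_e\)-torsor over
\(\{\Delta\neq0\}\).
\item If \(s\) is admissible, then \(X_s\) is irreducible. Let \(\beta_s\) be the
Artin--Schreier class over \(k(z)\) of its quadratic sign subfield.
\item For each \(b\in k^{e-1}\) there is a prime divisor \(\Gamma_b\) of the core
space on which \(\Delta(s+\sigma(z))\) vanishes if and only if \(\pi(s)=b\). If
\(s=(b,\gamma)\) is admissible, then two completing locators have poles along
\(\Gamma_b\). After an unramified extension, \(\beta_s\) has there a
representative with a pole of order \(2e-1\) and nonzero leading coefficient
\(c_b(\eta_b+\gamma)^{2e-3}\), where \(c_b,\eta_b\) depend only on \(b\).
\item If \(s_1,\ldots,s_r\) are admissible and their classes are linearly
independent over \(\F_2\), then \(X_{s_1}\times\cdots\times X_{s_r}\) is
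irreducible.
\end{enumerate}
\end{proposition}

A \emph{parallelogram} in \(W\) is a tuple \((s_1,s_2,s_3,s_4)\) of elements of
\(W\) with sum zero.

\begin{lemma}[Random targets are independent]
\label{lem:random}
Let \(W\subseteq k^e\) be a binary space of dimension \(t\geq2\), and let
\(M\geq0\). Choose \(M\) elements of \(W\) and a parallelogram in \(W\),
uniformly and independently. The product of the \(M+4\) completion covers is
irreducible except with probability at most
\[
 2(M+4)\,2^{-t/2}+2^{M+4}(2e-3)\,2^{-t}.
\]
\end{lemma}

\begin{proof}
For \(x\neq y\), the sum \(h(x)+h(y)\) determines \(\{x,y\}\). Hence \(W\) has at
most \(2\cdot2^{t/2}\) inadmissible elements, which accounts for the first term.

Suppose that all targets are admissible and that their classes are dependent.
A pole of odd order is not an Artin--Schreier coboundary. By
Proposition~\ref{prop:BZ}(3), there is therefore a set \(J\) of at least two
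indices whose targets have the form \((b,\gamma_i)\) with a common \(b\), and
\[
 \sum_{i\in J}(\eta_b+\gamma_i)^{2e-3}=0 .
\]
If \(J\) omits a vertex of the parallelogram, its targets are independent. Given
all but one of them, at most \(2e-3\) values of the last one satisfy the
condition. If \(J\) contains all four vertices, fix \(s_1\) and the \(M\) other
targets, and write \(s_2=s_1+(0,\gamma)\) and \(s_3=s_1+(0,\gamma')\). The
condition is a polynomial equation whose top-degree part is
\(\gamma^{2e-3}+\gamma'^{\,2e-3}+(\gamma+\gamma')^{2e-3}\). This is nonzero
because \(2e-3\) is not a power of two, so at most \((2e-3)2^t\) pairs
\((s_2,s_3)\) qualify. Sum over \(J\) and apply Proposition~\ref{prop:BZ}(4).
\end{proof}

\section{Choosing the basis after the core}
\label{sec:basis}

Put \(\rho\eqdef1/e!\). A typical core completes a proportion \(\rho\) of all
targets over \(F\). We show by the usual fourth-moment Fourier argument that
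these targets cannot always lie in a hyperplane.

Let \(W\subseteq F^e\) be a binary space, and let \(\mathcal Y\) be a nonempty
finite set with a map \(z:\mathcal Y\to F^{e-1}\). For a parallelogram and a set
\(I\subseteq\{1,2,3,4\}\), let \(n_I\) count the choices of \(y\in\mathcal Y\)
together with \(F\)-rational completions of the \(s_i\), \(i\in I\), over
\(z(y)\).

\begin{lemma}[Spanning criterion]
\label{lem:span}
Suppose that for all but a proportion \(\rho^4/16\) of the parallelograms in
\(W\), one has \(\bigl|n_I/|\mathcal Y|-1\bigr|\leq1/250\) for every \(I\). Then
there is \(y\in\mathcal Y\) such that the elements of \(W\) having an
\(F\)-rational completion over \(z(y)\) span \(W\).
\end{lemma}

\begin{proof}
Let \(f_y\) be the indicator function of those elements, and put
\(g_y=f_y-\rho\). A target has either no rational completion or exactly \(e!\)
of them. Hence \(\E_y\prod_{i\in I}f_y(s_i)=\rho^{|I|}n_I/|\mathcal Y|\). For a
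parallelogram satisfying the estimates, expanding the product gives
\[
 \Bigl|\E_y\prod_{i=1}^4g_y(s_i)\Bigr|\leq\frac{15}{250}\rho^4<\frac{\rho^4}{16}.
\]
For the others this quantity is at most one. Thus some \(y\) satisfies
\[
 \sum_\chi\widehat{g_y}(\chi)^4
 =\E_{s_1+\cdots+s_4=0}\prod_{i=1}^4g_y(s_i)<\frac{\rho^4}{8},
\]
where \(\chi\) runs over the characters of \(W\). If \(f_y\) were supported on
the kernel of some \(\chi\neq1\), then
\(\widehat{g_y}(\chi)-\widehat{g_y}(1)=\rho\). These two terms alone would
contribute at least \(2(\rho/2)^4=\rho^4/8\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Assume that \(m>t=\dim W\), and put \(\delta=D_e^4\), so that \(q>\delta^6\).
Take \(\mathcal Y=F^{e-1}\). By Lemma~\ref{lem:random}, the product
\(X_{s_1}\times\cdots\times X_{s_4}\) is irreducible for all parallelograms
outside a proportion
\[
 8D_e^{-12}+16(2e-3)D_e^{-24}\leq9D_e^{-12}\leq\rho^4/16 .
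\]
In that case every partial product is irreducible of dimension \(e-1\). Its
closure has degree at most \(\delta\) by B\'ezout's inequality. The boundary is
cut out by a product of Vandermonde determinants of degree at most \(2e^2\), so
it has at most \(2e^2\delta q^{e-2}\) rational points. By~\eqref{eq:LW},
\[
 \Bigl|\frac{n_I}{q^{e-1}}-1\Bigr|
 \leq\delta^2q^{-1/2}+(5\delta^{13/3}+2e^2\delta)q^{-1}
 \leq\frac2\delta<\frac1{250}.
\]
Lemma~\ref{lem:span} gives a core and a basis of \(W\) completed over it. Hence
\(\mu_e(W)\leq(e-1)+te\).
\end{proof}

\section{Reducing the family of cores to a curve}
\label{sec:upper}

The common-core construction has \(e-1\) free parameters, and the spanning
criterion needs only one. We exchange the other \(e-2\) parameters for locators.
A large syndrome space behaves like a dense subset of an algebraic group, so we
first work with generic targets in such a group.

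\subsection{Completions along a subgroup}

Let \(G\subseteq\Ga^e\) be a closed connected subgroup of positive dimension over
\(k\). Let \(z\) be a core such that \(0,z_1,\ldots,z_{e-1}\) are distinct. The
completions over \(z\) of the targets \(s\in G\) form a variety \(T_z\). It is an
\(S_e\)-torsor over an open subset of \(G\) containing \(0\).

For two such cores, let \(T\) be a component of \(T_z\times_GT_{z'}\), and let
\(x,x'\) be the first locators of the two completions. Let \(d(T)\) be the
dimension of the smallest closed subgroup of \(\Ga^{2e}\) having a coset that
contains the image of \((h(x),h(x'))\). Equivalently, \(d(T)\) is the dimension
of the \(2e\)-fold sum of that image. Put \(d(z,z')\eqdef\min_Td(T)\).

\begin{lemma}[Two cores]
\label{lem:pairs}
There is a dense open set \(U\) of such cores, stable under all automorphisms of
\(k\) that preserve \(G\), with the following properties.
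\begin{enumerate}
\item For \(z\in U\), the image of any component of \(T_z\) under \(h(x)\) lies in
no coset of a proper closed subgroup of \(\Ga^e\). In particular, \(d\geq e\) on
\(U\times U\).
\item For \(z\in U\), only finitely many \(z'\in U\) have \(d(z,z')=e\).
\item One has \(d=2e\) on a dense open set \(U_2\subseteq U\times U\).
\end{enumerate}
\end{lemma}

The proof is given in Appendix~\ref{app:pairs}.

\subsection{Saving one locator}

Put \(N\eqdef4e\). Let \(Y\) be an irreducible variety of dimension \(r\geq2\)
with a quasi-finite map \(z:Y\to U\), and fix \(b_0\in k^e\). For
\(\bb=(b_1,\ldots,b_N)\in G^N\), put
\[
 Y_\bb\eqdef Y\times X_{b_1}\times\cdots\times X_{b_N},
\]
and let \(x_i\) be the first completing locator of \(b_i\). Define
\(Y'_\bb\subseteq Y_\bb\times\A^{e-1}\) by
\begin{equation}
\label{eq:slice}
 b_0=\sum_{i=1}^Nh(x_i)+\sigma(u),
 \qquad u_1,\ldots,u_{e-1}\text{ distinct}.
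\end{equation}
Thus \(b_0\) costs only \(e-1\) new locators. By the Vandermonde Jacobian,
\(Y'_\bb\) is again quasi-finite over \(U\).

\begin{proposition}[Irreducible slices]
\label{prop:slice}
Suppose that \(z(Y)^2\) meets \(U_2\) and that \(Y_\bb\) is irreducible for
generic \(\bb\). Then, for generic \(\bb\), the variety \(Y'_\bb\) is irreducible
of dimension \(r-1\), and \(z(Y'_\bb)^2\) meets \(U_2\).
\end{proposition}

\begin{proof}
The hypotheses, the three properties in Lemma~\ref{lem:pairs}, and the conclusion
are constructible conditions. We may therefore take \(k=\overline\F_2\). Let
\(\F_Q\) run over large finite fields over which all data are defined, and let
\(\psi\) be the canonical additive character. Implied constants do not depend on
\(Q\). Choose \(\bb\in G(\F_Q)^N\) uniformly at random.

For \(f\in\F_Q^e\), put \(\nu(f)=\sum_u\psi(f\cdot\sigma(u))\), summed over
\(u\in\F_Q^{e-1}\) with distinct coordinates. Then \(\nu(0)\sim Q^{e-1}\). For
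\(f\neq0\), apply inclusion--exclusion over coincidences among the \(u_a\). A
class of even size contributes \(Q\), and a class of odd size contributes
\(O(Q^{1/2})\) by Weil's bound. Thus \(\nu(f)\ll Q^{(e-1)/2}\).

For \(y\in Y(\F_Q)\), the number of rational points of \(Y'_\bb\) above \(y\) is
\[
 \zeta_y=Q^{-e}\sum_f\nu(f)\psi(f\cdot b_0)
 \prod_{i=1}^N\ \sum_{\text{completions of }b_i}\psi(f\cdot h(x_i)),
\]
where the completions are rational and lie over \(z(y)\). Write
\(\zeta_y=\theta_y+\xi_y\), where \(\theta_y\) is the term \(f=0\). Then
\(0\leq\theta_y\ll Q^{-1}\), and
\(\sum_y\theta_y=Q^{-e}\nu(0)\,\#Y_\bb(\F_Q)\).

Let \(z=z(y)\) and \(z'=z(y')\). Since the \(b_i\) are independent,
\begin{gather*}
 |\E\,\xi_y\xi_{y'}|\ll Q^{-e-1}\sum_{f,f'}|S(f,f')|^N,\\
 S(f,f')\eqdef\frac1{\#G(\F_Q)}\sum_{(T_z\times_GT_{z'})(\F_Q)}
 \psi\bigl(f\cdot h(x)+f'\cdot h(x')\bigr).
\end{gather*}
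The variety \(T_z\times_GT_{z'}\) is smooth, so only its components \(T\) defined
over \(\F_Q\) contribute. Consider the \'etale double cover
\(w^2+w=f\cdot h(x)+f'\cdot h(x')\) of \(T\). If it is irreducible, Lang--Weil
shows that \(T\) contributes \(O(Q^{-1/2})\) to \(S(f,f')\). Otherwise the
summand is constant on \(T(\F_Q)\). The character \((f,f')\) is then constant on
the \(2e\)-fold sumset of the image of \(T(\F_Q)\), which has \(\gg Q^{d(T)}\)
elements. So there are \(O(Q^{2e-d(T)})\) pairs of this second kind. As
\(S\ll1\) and \(N=4e\), we obtain
\begin{equation}
\label{eq:cov}
 \E\,\xi_y\xi_{y'}\ll Q^{e-1-d(z,z')}.
\end{equation}
The same argument for one core, using Lemma~\ref{lem:pairs}(1), gives
\(\E\,\xi_y\ll Q^{-(e+1)/2}\). In particular \(\E\,\zeta_y\ll Q^{-1}\).

There are \(O(Q^{2r})\) pairs \((y,y')\). Of these, \(O(Q^{2r-1})\) lie outside
\(U_2\), and \(O(Q^r)\) have \(d=e\). Hence~\eqref{eq:cov} gives
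\[
 \E\Bigl(\sum_y\xi_y\Bigr)^2\ll Q^{2r-e-1}+Q^{2r-3}+Q^{r-1}\ll Q^{2r-3}.
\]
Also \(\#Y_\bb(\F_Q)\sim Q^r\) for almost all \(\bb\). By Chebyshev's inequality,
\begin{equation}
\label{eq:count}
 \#Y'_\bb(\F_Q)\sim Q^{r-1}\qquad\text{with probability }1-o(1).
\end{equation}

Suppose that the generic \(Y'_\bb\) has \(c\) components of maximal dimension
\(r'\). They are defined over a generically finite cover of \(G^N\). Enlarge the
ground field so that this cover is defined over it. A positive proportion of all
\(\bb\) lift to rational points of the cover, and for almost all of these
\(\#Y'_\bb(\F_Q)\sim cQ^{r'}\). Thus \(c=1\) and \(r'=r-1\). There are no smaller
components, because~\eqref{eq:slice} imposes \(e\) equations on a variety of
dimension \(r+e-1\).

Finally,
\(\zeta_y\zeta_{y'}\leq\xi_y\xi_{y'}+\theta_y\zeta_{y'}+\theta_{y'}\zeta_y\). The
estimates above show that the expected number of pairs of rational points of
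\(Y'_\bb\) lying outside \(U_2\) is \(O(Q^{2r-3})\). Comparison
with~\eqref{eq:count} proves the last assertion.
\end{proof}

\subsection{The return to BCH support}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Otherwise there are finite fields \(F_i\) and binary spaces
\(W_i\subseteq F_i^e\) of dimension \(t_i\to\infty\) with
\(\mu_e(W_i)>et_i+1\). Necessarily \(|F_i|\to\infty\). Fix a nonprincipal
ultrafilter. Let \(F_\infty\), \(k\), and \(W\) be the ultraproducts of the
\(F_i\), the \(\overline F_i\), and the \(W_i\). Let \(\overline G\) be the
Zariski closure of the infinite group \(W\) in \(k^e\), and let \(G\) be its
identity component. The groups \(\overline G,G\) and the set \(U\) of
Lemma~\ref{lem:pairs} are defined over the perfect field \(F_\infty\).

\emph{Generic tuples are typical.}
A constructible set \(Z\subseteq\overline G^n\) is an ultraproduct of sets
\(Z_i\) of bounded complexity. Define its \emph{density} as the limit of
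\(|Z_i\cap W_i^n|/|W_i|^n\). Each component of \(\overline G^n\) has positive
density. We recall the standard argument that sets of smaller dimension have
density zero. Take an irreducible closed \(Z\) of least dimension among those of
positive density. Its distinct translates by \(W^n\) meet in sets of density
zero, so there are finitely many of them. The stabilizer of \(Z\) thus contains a
subgroup of finite index in \(W^n\), and hence contains \(G^n\). So \(Z\) has
full dimension. Consequently, a constructible condition holds at the generic
points of a union of components if and only if it holds with full density there.

\emph{The curve.}
Put \(M=(e-2)(N+1)\). Take a generic point of any component of
\(G^M\times\overline G^3\). Regard it as \(e-2\) groups
\((b^{(j)}_0,\bb^{(j)})\) of \(N+1\) targets, together with a parallelogram. For
\(0\leq j\leq e-2\), let \(Z_j\) parametrize a core in \(U\), completions of all
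entries of all the \(\bb^{(l)}\) and of the four vertices, and solutions
\(u^{(1)},\ldots,u^{(j)}\) of~\eqref{eq:slice} for the first \(j\) groups.

We claim that \(Z_j\) is irreducible of dimension \(e-1-j\) and that \(z(Z_j)^2\)
meets \(U_2\). For \(j=0\) this follows from Lemma~\ref{lem:random} and the
preceding paragraph. For \(j\geq1\), define \(Y\) as \(Z_{j-1}\) is defined, but
without the completions of \(\bb^{(j)}\). It is defined over the algebraic
closure of the field generated over \(k\) by the other parameters, and
\(\bb^{(j)}\) is generic over that field. We have \(Y_{\bb^{(j)}}=Z_{j-1}\), and
this dominates every component of \(Y\). So \(Y\) is irreducible of dimension
\(e-j\geq2\), and Proposition~\ref{prop:slice} applies. Since
\(Z_j=Y'_{\bb^{(j)}}\), the claim follows.

Thus \(Z_{e-2}\) is an irreducible curve. So are the curves \(\mathcal C_I\)
obtained by keeping the completions of only those vertices indexed by
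\(I\subseteq\{1,2,3,4\}\).

\emph{The support.}
These irreducibility statements hold with full density in
\(G^M\times\overline G^3\). Linear independence of the \(M\) targets also holds
with probability tending to one. By averaging, for almost all \(i\) we can fix
\(M\) independent targets in \(W_i\) such that all the \(\mathcal C_I\) are
irreducible curves for all but a proportion \(\rho^4/16\) of the parallelograms
in \(W_i\). These curves are defined over \(F_i\) and have bounded complexity, so
each has \((1+o(1))|F_i|\) rational points. Hence Lemma~\ref{lem:span} applies to
\(\mathcal Y=\mathcal C_\varnothing(F_i)\).

The resulting point supports the \(M\) targets on
\[
 (e-1)+(e-2)(Ne+e-1)=eM+1
\]
locators. Extend these targets to a basis of \(W_i\) by elements that have a
completion over the same core. Each costs \(e\) locators. Thus
\(\mu_e(W_i)\leq et_i+1\), a contradiction.
\end{proof}

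\section{The lower bound}
\label{sec:lower}

We now show that a positive proportion of all \(t\)-tuples of syndromes need more
than \(et\) columns. In this section \(e\geq2\), except in
Proposition~\ref{prop:fold}.

\subsection{Patterns and blocks}

Let \(V\) be a binary space. A \emph{pattern} on \(V\) is a finite family
\(P=(v_j)\) of nonzero \emph{labels} in \(V\), considered up to order. For a
subspace \(X\), let \(P_X\) be the subfamily of labels in \(X\). Put
\[
 \Phi_P:\A^P\longrightarrow V\otimes\A^e,\qquad
 x\longmapsto\sum_jv_j\otimes h(x_j).
\]
A \(t\)-tuple of syndromes is an element of \(\F_2^t\otimes F^e\). It is
supported on at most \(n\) columns exactly when it lies in \(\Phi_P(F^P)\) for
some \(P\) with \(|P|\leq n\). Call \(P\) a \emph{block} of rank \(\dim V\) if
\[
 |P|=e\dim V,\qquad |P_X|<e\dim X\quad(0\neq X\subsetneq V).
\]

Suppose that \(S=\Phi_P(x)\) with \(|P|\leq et\). Among the nonzero quotients
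\(V\) of \(\F_2^t\) in which at most \(e\dim V\) labels remain nonzero, take one
of least dimension. If fewer than \(e\dim V\) labels remain, then \(S\) belongs
to a set of \(O(q^{et-1})\) tuples. Otherwise the remaining labels form a block,
by minimality. It therefore suffices to find \(\gg q^{et}\) tuples whose image in
each quotient is not represented by any block.

Let \(|P|=n=e\dim V\). Let \(\mathcal E\eqdef\Hom_{\F_2}(V,k[\tau]_{<e})\), and
for \(\phi\in\mathcal E\) write \(\phi_v=\phi(v)\) and \(\phi_j=\phi(v_j)\).
Consider the square matrix
\[
 A(x):\mathcal E\longrightarrow k^P,\qquad\phi\longmapsto(\phi_j(x_j))_j,
\]
and put \(R\eqdef\det A\). Since \(h'(x)=(1,x^2,\ldots,x^{2e-2})\), the Jacobian
matrix of \(\Phi_P\) is obtained from the transpose of \(A\) by squaring every
entry. Its determinant is \(R^2\). By a \emph{diagonal} we mean a hyperplane
\(x_i=x_j\) with \(v_i=v_j\).

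\begin{lemma}[The ramification divisor]
\label{lem:ram}
Let \(P\) be a block of rank at least two. Then \(R\neq0\), and apart from
diagonals \(\{R=0\}\) has exactly one component \(\mathcal R_P\). At its generic
point, \(A\) has corank one, the kernel is a generic point of
\(\PP(\mathcal E)\), and any \(n-1\) locators are algebraically independent.
\end{lemma}

\begin{proof}
Each label occurs at most \(e-1\) times. Let \(P'\) be \(P\), or \(P\) with one
member deleted. Let \(I(P')\subseteq\PP(\mathcal E)\times\A^{P'}\) be the locus
where, for each \(v\), the polynomial \(\prod_{j\in P':v_j=v}(\tau-x_j)\) divides
\(\phi_v\). This imposes \(|P'|\) equations, so every component has dimension at
least \(n-1\). The part on which \(\phi\) has a given kernel \(X\neq0\) has
dimension at most
\[
 e(\dim V-\dim X)-1+|P_X|\leq n-2 .
\]
The remaining part is quasi-finite over \(\PP(\mathcal E)\). Hence every
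component dominates \(\PP(\mathcal E)\).

For generic \(\phi\), the roots of \(\phi_v\) have Galois group \(S_{e-1}\). It
is generated by the inertia groups along the discriminant of \(\phi_v\), where
the roots of every other \(\phi_w\) are unramified. The joint Galois group is
therefore the full product, and \(I(P')\) is irreducible of dimension \(n-1\).

The projection of \(I(P)\) to \(\A^P\) is the zero set of the determinant of the
divisibility conditions, which is \(R\) divided by Vandermonde factors. This zero
set is nonempty and has dimension at most \(n-1\). So it is an irreducible
hypersurface, and the generic fibre, a linear space, is a point. It is not a
diagonal because the generic \(\phi_v\) are separable. Finally, when
\(|P'|=n-1\), the variety \(I(P)\) dominates \(I(P')\), which maps onto
\(\A^{n-1}\).
\end{proof}

\subsection{Folds}

Suppose that \(A(x)\) has corank one. Let \(\phi\) span its kernel, and let
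\(\kappa=(\kappa_j)\) be the linear relation among its rows. Put
\[
 \Theta\eqdef\sum_j\kappa_j^3\,\phi_j'(x_j).
\]
We call \(x\) a \emph{fold point} if \(\Theta\neq0\). A fold point lies on no
diagonal, since there \(\kappa\) is the indicator of a pair and \(\Theta=0\). So
if a block has a fold point, the generic point of \(\mathcal R_P\) is one.

\begin{proposition}[Existence of folds]
\label{prop:fold}
If \(e\geq3\), every block of rank at least two has a fold point.
\end{proposition}

The proof is deferred to Appendix~\ref{app:fold}. Let \(\Omega_P\) be the set of
solutions of \(\Phi_P(x)=S\) for generic \(S\), modulo permutations of locators
with equal labels.

\begin{lemma}[Each block has its own branch divisor]
\label{lem:private}
Let \(\dim V\geq2\), and suppose that every block on \(V\) has a fold point. For
each block \(P\), the closure \(D_P\) of \(\Phi_P(\mathcal R_P)\) is a prime
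divisor. It is not invariant under translation by \(v\otimes(0,\ldots,0,k)\) for
any \(v\neq0\). The inertia group along \(D_P\) acts on \(\Omega_P\) through a
single transposition, and acts trivially on the solutions for all other blocks on
\(V\).
\end{lemma}

\begin{proof}
Let \(x\) be generic on \(\mathcal R_P\). By Jacobi's formula, \(dR\) is a
nonzero multiple of \(\sum_j\kappa_j\phi_j'(x_j)\,dx_j\). The kernel of
\(d\Phi_P\) is spanned by \((\kappa_j^2)\). So \(\Theta\neq0\) says that this
kernel is transversal to \(\mathcal R_P\). Hence \(D_P\) is a divisor whose
tangent space at \(\Phi_P(x)\) is the image of \(d\Phi_P\). Its conormal vector
\(\lambda\) is obtained by squaring the coefficients of \(\phi\). Every
\(\phi_v\) with \(v\neq0\) has degree exactly \(e-1\), which proves the assertion
about translations.

Let \(P'\) be any block on \(V\). The limits of \(\Phi_{P'}\) along arcs on which
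\(x_j\) tends to infinity form a proper closed set. Replacing \(x_j\) by
\(x_j+cx_j^{2-2e}\) changes the limit by \(v_j\otimes(0,\ldots,0,c)\). So this
closed set cannot contain \(D_P\), and \(\Phi_{P'}\) is finite over the generic
point of \(D_P\). The image of a diagonal has dimension at most \(n-2\). Thus
ramification over the generic point of \(D_P\) occurs only at generic points of
\(\mathcal R_{P'}\).

Let \(x'\) be such a point with \(\Phi_{P'}(x')=\Phi_P(x)\). Comparing conormal
vectors shows that \(x'\) has the same kernel \(\phi\). So both configurations
are sets of pairs \((v,y)\) with \(\phi_v(y)=0\). Suppose that some pair
\((v,y)\) belongs to just one of them. Let the leading coefficient of \(\phi_v\)
tend to zero along a branch on which \(y\) is the root that escapes. All other
roots of all the \(\phi_w\) stay finite, so \(\Phi_P(x)-\Phi_{P'}(x')\) has a
pole. This is impossible. Hence \(P'=P\), and \(x'=x\) up to permuting equal
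labels.

It remains to show that the local degree at \(x\) is two. With \(\phi\) held
fixed, \(\lambda\circ\Phi_P\) is the function \(\sum_jx_j\phi_j(x_j)^2\). Its
second-order term in the direction \((\kappa_j^2)\) has coefficient
\[
 \Theta_2=\sum_jx_j\,\phi_j'(x_j)^2\kappa_j^4 ,
\]
so it suffices to prove \(\Theta_2\neq0\). If \(\Theta_2\) vanished on
\(\mathcal R_P\), differentiation would give
\(\sum_j\phi_j'(x_j)^2\kappa_j^4\,dx_j=0\) there. By Lemma~\ref{lem:ram}, all
\(\kappa_j\) and \(\phi_j'(x_j)\) are nonzero. Comparison with \(dR\) then shows
that \(\kappa_j^3\phi_j'(x_j)\) is independent of \(j\). Inverting all locators
preserves \(\mathcal R_P\). It replaces \(\phi\) by \(\tau^{e-1}\phi(1/\tau)\) and
\(\kappa_j\) by \(x_j^{e-1}\kappa_j\), so it multiplies
\(\kappa_j^3\phi_j'(x_j)\) by \(x_j^{2e}\). Thus \(x_1^{2e}=x_2^{2e}\), contrary
to Lemma~\ref{lem:ram}.

The local extension at \(x\) is therefore a separable quadratic one, and inertia
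exchanges its two solutions. These give different elements of \(\Omega_P\)
because \(x\) lies on no diagonal.
\end{proof}

\subsection{An uncovered tuple}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let \(K\) be the function field over \(\F_2\) of \(\F_2^t\otimes\A^e\). Let
\(\mathcal G\) be the Galois group of the extension of \(K\) generated by the
generic solutions of all blocks on all nonzero quotients of \(\F_2^t\). Let
\(\mathcal G^0\) be its geometric subgroup. The Chebotarev density theorem, which
follows by applying Lang--Weil to twists of the Galois cover, says the following.
If \(m\) is large and \(g\) lies in the coset of \(\mathcal G^0\) determined by
the \(q\)-power Frobenius, then \(\gg q^{et}\) tuples over \(F\) are unramified
and have Frobenius conjugate to \(g\). So it suffices to find, in every coset of
\(\mathcal G^0\), an element that fixes no solution of any block.

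Attach to each block \(P\) a prime divisor of \(\F_2^t\otimes\A^e\). In rank at
least two, take the inverse image of \(D_P\). In rank one, \(\Phi_P=\sigma\) and
we take the inverse image of \(\{\Delta=0\}\). The cover \(\sigma\) is ramified
along this divisor, by Proposition~\ref{prop:BZ}(3) and purity of the branch
locus. Let \(\mathcal G_P\subseteq\mathcal G^0\) be the normal closure in
\(\mathcal G\) of the inertia group.

The branch locus of a block on \(\F_2^t/X\) is invariant under translation by
\(X\otimes\A^e\). The divisor attached to \(P\) has this invariance only if \(X\)
maps to zero in the quotient carrying \(P\). Together with
Proposition~\ref{prop:fold} and Lemma~\ref{lem:private}, this shows that
\(\mathcal G_P\) acts trivially on the solutions of every other block of equal or
smaller rank.

Start with any \(g\) in the coset, and treat the blocks in order of increasing
rank. For each \(P\) we multiply \(g\) by an element of \(\mathcal G_P\), which
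does not affect the earlier blocks. In rank one the solutions form an
\(S_e\)-torsor, so \(g\) fixes either all of them or none. In the first case,
multiply by an inertia element that acts nontrivially. In higher rank,
\(\mathcal G\) is transitive on \(\Omega_P\), and the image of \(\mathcal G_P\)
is a nontrivial normal subgroup generated by transpositions. It is therefore the
product of the full symmetric groups on its orbits, each of size at least two.
The element \(g\) permutes these orbits. On each orbit that it preserves, we can
adjust it to have no fixed point. The final element has the required property.
\end{proof}

\begin{remark}[Two errors at order three]
\label{rem:two}
The argument also gives \(R_3(C_{2,m})=7\) for all large \(m\). \"Ozbudak and
\"Ozt\"urk~\cite{OO} proved this for even \(m\) and left the values \(6\) and
\(7\) for odd \(m\).

For \(e=2\), the rank-one cover \(w^2+w=1+s_2/s_1^3\) is ramified along
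\(s_1=0\). There is no block of rank two, and each block of rank three has the
form \((a,b,a+b,c,c+a,c+b)\). Put the last three locators at \(0\) and choose the
first three generically. Let \(\chi\) span the kernel of the first three rows on
\(\langle a,b\rangle\). Then \(A\) has corank one, with \(\phi_a=\phi_b=0\) and
\(\phi_c=\tau\). The last three entries of \(\kappa\) are
\(\chi_{a+b}(0),\chi_b(0),\chi_a(0)\). Hence
\(\Theta=\chi_a(0)\chi_b(0)\chi_{a+b}(0)\neq0\), and this is a fold point.
\end{remark}

\section{Concluding remarks}

For each \(e\geq3\), the stable radius is now known at all but finitely many
orders, and the upper bound holds uniformly in the field. We have not determined
the radius for \(3\leq t<t_0(e)\), and we have not estimated \(t_0(e)\) or
\(m_0(e,t)\). All known results are consistent with the formula
\[
 R_t(C_{e,m})=\max\Bigl\{et+1,\ \sum_{j=0}^{t-1}
 \Bigl\lceil\frac{2e-1}{2^j}\Bigr\rceil\Bigr\}
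\]
for all \(e\geq2\), \(t\geq1\), and large \(m\). We leave it as an open problem.

For \(e=2\) and \(t\geq4\), the values \(2t\) and \(2t+1\) both remain possible,
because Proposition~\ref{prop:fold} fails there. The columns of a generator
matrix of the self-dual \([8,4,4]\) code form a block with
\(\kappa_j=\phi_j'\), and then \(\Theta=(\sum_j\phi_j')^4=0\).

\appendix

\section{Completions over two cores}
\label{app:pairs}

We prove Lemma~\ref{lem:pairs}. Let \(U\) be the interior of the constructible
set of cores for which \(0,z_1,\ldots,z_{e-1}\) are distinct and the monodromy
group of \(T_z\to G\) is transitive on the \(e\) locators. We show in the last
step that \(U\) is nonempty. For \(z\in U\), the locator \(x\) is nonconstant on
every component of \(T_z\). Otherwise all locators, and hence the target, would
be constant.

\subsection*{Additive relations}
Closed subgroups of \(\Ga^n\) are cut out by additive polynomials. If \(L\) is a
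nonzero additive polynomial on \(\Ga^e\), then \(L(h(\tau))\) is nonconstant,
since the exponents \(2^i(2j-1)\) are distinct. This proves~(1).

If \(d(T)<2e\), there is a relation \(L(h(x))+L'(h(x'))=\text{constant}\), and
both \(L\) and \(L'\) are nonzero. Therefore \(x\) and \(x'\) are algebraically
dependent and \emph{have the same poles}: they have negative value at the same
valuations of \(k(T)/k\).

\subsection*{Affine relations}
Fix \(z\in U\). We claim that only finitely many \(z'\in U\) admit a component
\(T\) on which
\begin{equation}
\label{eq:affine}
 x'=\varphi(x),\qquad\varphi(\tau)=a\tau^{2^i}+b,\quad a\in k^*,\ b\in k,\ i\in\mathbb Z.
\end{equation}
By transitivity, \(\varphi\) carries the whole completing set of \(s\) over \(z\)
to that over \(z'\), for every \(s\) in an open subset of \(G\) containing \(0\).
At \(s=0\) this gives
\[
 \varphi(\{0,z_1,\ldots,z_{e-1}\})=\{0,z'_1,\ldots,z'_{e-1}\}.
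\]
Let \(s_j\) be the first coordinate that is not identically zero on \(G\). The
power sums of the completions of \(s\) and \(0\) agree below degree \(2j-1\) and
differ by \(s_j\) in that degree. Applying \(\varphi\) gives
\(a^{2j-1}s_j^{2^i}=s_j\) for infinitely many values of \(s_j\). So \(i=0\) and
\(a^{2j-1}=1\). Since \(0\) lies in the image of \(\{0,z_1,\ldots,z_{e-1}\}\),
there are also finitely many choices of \(b\). The claim follows.

\subsection*{Proof of (2)}
Suppose that \(d(T)=e\). In the one-variable function field \(k(x,x')\), write
\(x\) and \(x'\) as \(2\)-power powers of elements \(w,w'\) with
\(dw,dw'\neq0\). Frobenius is bijective on points, so the curve \((h(w),h(w'))\)
also lies in a coset of a subgroup of dimension \(e\). The differentials of its
coordinates therefore span a \(k\)-space of dimension at most \(e\). Hence
\[
 \langle w^{2l}\,dw:0\leq l<e\rangle=\langle w'^{\,2l}\,dw':0\leq l<e\rangle .
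\]
Thus \(w'^{\,2}\) is a rational function of \(w^2\). It is a polynomial, because
the poles agree. Comparing \(l=0\) with \(l=e-1\) shows that it has degree one.
This gives~\eqref{eq:affine} and proves~(2).

\subsection*{Generic cores}
Let \(z,z'\) be independent generic cores, and extend \(k\) accordingly. It
remains to show that the monodromy of \(T_z\) is transitive and that \(x,x'\) do
not have the same poles on any \(T\).

Suppose first that \(\pi(G)\neq0\). A generic \(s\in G\) is admissible, since the
curve \(h(\A^1)\) contains no infinite subgroup. So the completion cover of
\(\A^{e-1}\times G\) has group \(S_e\). The divisor \(\Gamma_{\pi(s)}\) of
Proposition~\ref{prop:BZ}(3) spreads out to a prime divisor of
\(\A^{e-1}\times G\), along which the cover is ramified and a locator has a pole.
This divisor dominates \(\A^{e-1}\), because \(\Gamma_{\pi(s)}\) determines
\(\pi(s)\). Therefore \(T_z\to G\) is ramified along a divisor of \(G\) defined
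over \(\overline{k(z)}\), and a locator has a pole above that divisor. The
monodromy group of \(T_z\) is thus a nontrivial normal subgroup of \(S_e\), so it
is transitive. Since \(z'\) is generic, \(\Delta(s+\sigma(z'))\) does not vanish
on that divisor. By transitivity, every \(T\) has a valuation above it at which
\(x\) has a pole, and \(x'\) is regular there.

Suppose now that \(G=\{(0,\ldots,0,\gamma)\}\). With \(z_0=0\), put
\[
 p(\tau)=\prod_{a=0}^{e-1}(\tau-z_a),\qquad
 g(\tau)=\sum_{a=0}^{e-1}\frac{p(\tau)}{p'(z_a)^2(\tau-z_a)} .
\]
The polynomial \((pg)'\) is the square of a polynomial of degree less than \(e\),
and it equals one at every \(z_a\). Hence \((pg)'=1\). It follows that
\((p(p+\gamma g))'=\gamma\), so by Newton's identities the completing locators
are the roots of \(p+\gamma g\).

The coefficient of \(\tau^{e-1}\) in \(g\) is \((\sum_a1/p'(z_a))^2=0\). The next
coefficient is \(\sum_az_a/p'(z_a)^2\), which is nonzero because it has a pole
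along \(z_1=z_2\). So \(\deg g=e-2\), and \(g\) is separable and prime to \(p\).
The function \(\gamma=p(x)/g(x)\) has derivative \(1/g(x)^2\). It is therefore
ramified only at \(x=\infty\), with index two. Its monodromy group is transitive
and generated by transpositions, so it is \(S_e\).

At each place above \(\gamma=\infty\), exactly two locators have poles, and every
pair occurs. As \(e\geq3\), different locators have different sets of poles. If
\(x\) and \(x'\) had the same poles, an automorphism of \(T\) over \(G\) would fix
\(x\) exactly when it fixed \(x'\). Then \(k(x)=k(x')\), and equality of poles
would give \(x'=ax+b\). By the claim following~\eqref{eq:affine}, this is
impossible for generic \(z'\). This proves~(3) and completes the proof of
Lemma~\ref{lem:pairs}. \qed

\section{Existence of fold points}
\label{app:fold}

We prove Proposition~\ref{prop:fold} by induction on \(e\geq3\). Let \(P\) be a
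block on \(V\) of rank at least two.

\subsection{A label of multiplicity \texorpdfstring{\(e-1\)}{e-1}}

Suppose that \(v_1=\cdots=v_{e-1}=v\). Choose all other locators generically.
Their \(e(\dim V-1)+1\) rows are independent, so their span contains a nonzero
functional of the form \(\phi\mapsto L(\phi_v)\). Since \(R\neq0\), this
functional is unique up to a scalar, and \(\phi\mapsto\phi_v\) identifies the
common kernel of these rows with \(\ker L\).

Thus \(\mathcal R_P\) is given by \(L(p)=0\), where \(p=\prod_{j<e}(\tau-x_j)\).
The kernel vector \(\phi\) with \(\phi_v=p\) depends linearly on \(p\). We have
\(\kappa_j=L(p/(\tau-x_j))/p'(x_j)\) for \(j<e\), and the other \(\kappa_j\) do
not depend on \(p\). Hence
\begin{equation}
\label{eq:theta}
 \Theta=\sum_{j<e}\frac{L\bigl(p/(\tau-x_j)\bigr)^3}{p'(x_j)^2}
 +(\text{a linear function of }p).
\end{equation}

Choose \(x_3,\ldots,x_{e-1}\) generically as well. Put
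\(g=\prod_{3\leq j<e}(\tau-x_j)\) and \(\ell_i=L(\tau^ig)\). What remains of
\(\mathcal R_P\) is the curve
\[
 \ell_0x_1x_2+\ell_1(x_1+x_2)+\ell_2=0 .
\]
If \(\ell_0=0\), invariance of \(\mathcal R_P\) under inversion would give
\(\ell_2=0\), and \(\mathcal R_P\) would be a diagonal. So \(\ell_0\neq0\). Also
\(\ell_1^2\neq\ell_0\ell_2\), since otherwise \(\mathcal R_P\) would have the two
components \(x_1=\ell_1/\ell_0\) and \(x_2=\ell_1/\ell_0\).

The curve passes through \(x_1=x_2=w\), where \(w^2=\ell_2/\ell_0\). We claim
that \(g(w)\neq0\). If \(w=x_j\) with \(j\geq3\), then \(L\) annihilates
\((\tau-x_j)^3g_1\) for generic \(x_j\) and generic monic \(g_1\) of degree
\(e-4\). These polynomials span \(k[\tau]_{<e}\), contrary to \(L\neq0\).

Approach this point along the curve, and put \(\epsilon=x_1+x_2\). Only the first
two terms of~\eqref{eq:theta} can have a pole. Since
\(g(x_2)^2=g(x_1)^2+O(\epsilon^2)\), their sum is
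\[
 \frac1{\epsilon^2}\left(\frac{(\ell_1+\ell_0x_2)^3}{g(x_1)^2}
 +\frac{(\ell_1+\ell_0x_1)^3}{g(x_2)^2}\right)
 =\frac{\ell_0(\ell_1+\ell_0x_1)^2}{\epsilon\,g(x_1)^2}+O(1).
\]
The numerator tends to \(\ell_0(\ell_1^2+\ell_0\ell_2)\neq0\). So \(\Theta\) has
a pole, and it is nonzero at nearby points.

\subsection{Removing a basis}

Suppose from now on that every label occurs at most \(e-2\) times. By Edmonds'
partition theorem~\cite{Edmonds}, a family of \(e\dim V\) vectors with at most
\(e\dim X\) members in each subspace \(X\) is a disjoint union of \(e\) bases. Let
\(B\) be one of these bases and \(P'\) the union of the others. Choose a minimal
nonzero subspace \(X\) with \(|P'_X|=(e-1)\dim X\). Then \(P'_X\) is a block for
the parameter \(e-1\). Its rank \(r\) is at least two, by the assumption on
multiplicities.

The members of \(P'\) outside \(X\) form \(e-1\) bases of \(V/X\). Their matrix on
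\(V/X\) is invertible when each basis is placed at its own point, and hence for
generic locators. Fix generic locators for them. Then every
\(\chi\in\Hom(X,k[\tau]_{<e-1})\) has a unique extension \(\widetilde\chi\) to
\(V\) that is annihilated by their rows. This identifies the kernel and the row
relations of \(P'_X\) with those of \(P'\).

Let \(e\geq4\). By induction \(P'_X\) has a fold point, and hence so does \(P'\).
Denote its data by \(\phi,\kappa,\Theta'\). Put all locators of \(B\) at a new
point \(c\). The matrix of \(P\) then has corank one, with kernel
\((\tau-c)\phi\). The relation has entries \(\kappa_j/(x_j-c)\) on \(P'\). Its
entries on \(B\) are the coordinates of \(\sum_j\kappa_jv_j/(x_j-c)\), which is
\(O(c^{-e})\) as \(c\to\infty\). Therefore
\[
 \Theta=\sum_{j\in P'}\frac{\kappa_j^3\phi_j'(x_j)}{(x_j-c)^2}+O(c^{-2e-2})
 =\Theta'c^{-2}+O(c^{-4}),
\]
which is nonzero for generic \(c\).

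\subsection{Three errors and distinct labels}

It remains to treat \(e=3\), where all labels are now distinct. Let \(*\) be the
coordinatewise product in the basis \(B\). Define a linear map
\(\pr:V\otimes k\to X\otimes k\) by \(\chi(\pr w)=\widetilde\chi_w(0)\) for all
constant \(\chi\). It is the identity on \(X\).

\emph{A pair of labels.}
We claim that \(P'_X\) has two labels \(v_1,v_2\) such that
\begin{equation}
\label{eq:cross}
 \pr(u)\notin kv_1\cup kv_2,\qquad u\eqdef v_1*v_2 .
\end{equation}
Suppose not. For a label \(v\) of \(P'_X\), the endomorphism \(L_v(w)=\pr(v*w)\)
of \(X\otimes k\) fixes \(v\). It sends each other label \(v'\) either into
\(kv\) or into \(k^*v'\). Let \(X_1\) be spanned by \(v\) and the labels of the
first kind, and \(X_2\) by \(v\) and those of the second kind. Modulo \(v\), the
map \(L_v\) vanishes on \(X_1\) and is invertible on \(X_2\). So
\(\dim X_1+\dim X_2\leq r+1\).

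The two spaces contain \(2r+1\) labels, counting \(v\) twice. If both were
proper, the block condition would allow at most \(2(r+1)-2\). Hence all labels
other than \(v\) are of the same kind. Since \(L_vv'=L_{v'}v\), this is the
second kind for at most one \(v\). For distinct \(v,v'\) among the other
\(2r-1\) or more labels, \(L_vv'\in kv\cap kv'=0\), while \(L_vv=v\). These
labels are therefore linearly independent, which contradicts \(r\geq2\).

\emph{A point of corank two.}
Choose the locators of \(P'\setminus\{1,2\}\) generically. Let
\(\Lambda\subseteq\Hom(V,k[\tau]_{<2})\) be the two-dimensional kernel of their
rows. Put the locators of \(B\cup\{1,2\}\) at one further generic point \(c\). For
\(w\in V\), let \(\varepsilon(w)\in\Lambda^*\) be evaluation of the
\(w\)-component at \(c\).

We claim that \(\varepsilon(u)\) and \(\varepsilon(v_1)\) are independent. By
Lemma~\ref{lem:ram} for \(P'_X\), the kernel of \(\varepsilon(v_1)\) is spanned
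by \(\widetilde\chi\), where \(\chi\) is generic and \(\chi_{v_1}(c)=0\). If
\(\widetilde\chi_u(c)=0\), the same equation holds for all pairs \((\chi,c)\)
with \(\chi_{v_1}(c)=0\). Taking \(c=0\) and \(\chi\) constant gives
\(\pr(u)\in kv_1\), contrary to~\eqref{eq:cross}. By symmetry,
\(\varepsilon(u)\) and \(\varepsilon(v_2)\) are also independent.

At the chosen configuration, \(A\) has kernel \((\tau-c)\Lambda\). Its row
relations are spanned by the indicator vectors of \(C_1\) and \(C_2\), where
\(C_i\) consists of \(i\) and the support of \(v_i\) in \(B\). The labels in each
of the three sets
\[
 C_1\setminus C_2,\qquad C_2\setminus C_1,\qquad C_1\cap C_2
\]
sum to \(u\).

\emph{Deformation.}
Near this configuration, \(A\) is equivalent to the direct sum of an identity
matrix and a \(2\times2\) matrix \(A_0\) that vanishes at the configuration. Move
the locators of \(C_1\cup C_2\) with velocities \(d_j\). The derivative of \(A_0\)
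then has rows \(\sum_{j\in C_i}d_j\varepsilon(v_j)\), for \(i=1,2\). The values
\(\varepsilon(v_j)\) on \(C_1\setminus C_2\) span \(\Lambda^*\), because their
span contains \(\varepsilon(v_1)\) and \(\varepsilon(u)\). The same holds on
\(C_2\setminus C_1\). Hence \(A_0\) is a submersion.

Consequently, every pair consisting of a nonzero kernel vector \((\tau-c)\chi\),
with \(\chi\in\Lambda\), and a nonzero relation
\(\kappa_1\mathbf 1_{C_1}+\kappa_2\mathbf 1_{C_2}\) is a limit of the
corresponding pairs at points of corank one. The limiting value of \(\Theta\) is
\[
 \bigl(\kappa_1^3+\kappa_2^3+(\kappa_1+\kappa_2)^3\bigr)\chi_u(c)
 =\kappa_1\kappa_2(\kappa_1+\kappa_2)\,\chi_u(c).
\]
This is nonzero for a generic choice, so \(P\) has a fold point. The proof of
Proposition~\ref{prop:fold} is complete. \qed

\begin{thebibliography}{9}

\bibitem{BZ}
Z.~V. Belinsky and A.~L. Zabokritskiy (Yohananov),
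\emph{Asymptotically tight bounds for generalized covering radii of binary
primitive BCH codes at all higher orders}, arXiv:2608.23833 (2026), revised
version.

\bibitem{CM}
A.~Cafure and G.~Matera,
\emph{Improved explicit estimates on the number of solutions of equations over a
finite field}, Finite Fields Appl. \textbf{12} (2006), 155--185.

\bibitem{Cohen}
S.~D. Cohen,
\emph{The distribution of polynomials over finite fields},
Acta Arith. \textbf{17} (1970), 255--271.

\bibitem{Edmonds}
J.~Edmonds,
\emph{Minimum partition of a matroid into independent subsets},
J. Res. Nat. Bur. Standards Sect. B \textbf{69B} (1965), 67--72.

\bibitem{EFS}
D.~Elimelech, M.~Firer, and M.~Schwartz,
\emph{The generalized covering radii of linear codes},
IEEE Trans. Inform. Theory \textbf{67} (2021), 8070--8085.

\bibitem{OO}
F.~\"Ozbudak and \.I.~\"Ozt\"urk,
\emph{The third generalized covering radius for binary primitive
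double-error-correcting BCH codes}, Finite Fields Appl. \textbf{110} (2026),
102749.

\bibitem{PS}
B.~Poonen and K.~Slavov,
\emph{The exceptional locus in the Bertini irreducibility theorem for a
morphism}, Int. Math. Res. Not., doi:10.1093/imrn/rnaa182; arXiv:2001.08672.

\bibitem{XY}
M.~Xiong and C.~H. Yip,
\emph{On generalized covering radii of binary primitive double-error-correcting
BCH codes}, arXiv:2603.21068 (2026).

\bibitem{XYZ}
M.~Xiong, C.~H. Yip, and F.~Zullo,
\emph{Asymptotic bounds on generalized covering radii of binary primitive BCH
codes}, arXiv:2608.30961 (2026).

\end{thebibliography}

\end{document}
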